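\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\ff{\mathbb{F}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\a{\mathbf{a}}
\def\ord{\mathbf{o}}
\def\HH{\mathcal{H}}
\def\M{\mathcal{M}}
\def\A{\mathcal{A}}
\def\del{\partial}
\def\eps{\varepsilon}
\def\ind{\operatorname{ind}}

\begin{document}

\title{On the spectral order of symplectically fillable contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral order is a numerical refinement of the Ozsv\'ath--Szab\'o contact invariant, known to be infinite for Stein fillable contact $3$-manifolds. We prove that it is infinite for all strongly fillable ones, and that a twisted version is infinite for all weakly fillable ones. The twisting can be removed when the symplectic class of the filling is bounded on surfaces of each fixed genus. In that case the untwisted contact invariant is nonzero as well. This applies to the contact approximations of taut foliations on hyperbolic $3$-manifolds.
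\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Holomorphic curves are the main source of obstructions to filling a contact manifold by a symplectic one. In dimension three there is a hierarchy of fillability conditions,
$$\text{Stein}\ \Longrightarrow\ \text{Liouville}\ \Longrightarrow\ \text{strong}\ \Longrightarrow\ \text{weak},$$
and for each obstruction one would like to know how far along it reaches. For the Heegaard Floer contact invariant $\hat c(\xi)$ of Ozsv\'ath and Szab\'o \cite{OScontact}, the answer is known. The invariant is nonzero for strongly fillable contact structures \cite{GhFill}, and its twisted version is nonzero for weakly fillable ones \cite{OSgenus}. On the other hand, the untwisted invariant of a weakly fillable contact structure can vanish \cite{GhFill}.

Finer obstructions come from recording the topology of the curves. In symplectic field theory this leads to the algebraic torsion of Latschev and Wendl \cite{LW}, which obstructs strong fillings and, after twisting, weak ones. Hutchings gave an analogue in embedded contact homology, based on his index $J_+$ \cite[Appendix]{LW}. Kutluhan, Mati\'c, Van Horn-Morris and Wand \cite{KMVW} carried this over to Heegaard Floer theory, and defined the {\em spectral order}
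$$\ord(M,\xi)\in\{0,1,2,\dots\}\cup\{\infty\}$$
of a closed contact $3$-manifold. They proved that it vanishes for overtwisted structures, does not decrease under Legendrian surgery, and is infinite for Stein fillable structures. It is finite whenever $\hat c(\xi)=0$, but it can also be finite when $\hat c(\xi)\neq0$. See \cite{JK, Orb, KMVW2} for further developments.

The known result on fillings is a consequence of the behavior under Legendrian surgery, so it needs a decomposition of the filling into Weinstein handles. This has left open whether the spectral order obstructs the other kinds of fillings, as algebraic torsion does. Our first result settles this for Liouville and strong fillings.

\begin{theorem}\label{thm:strong}
If $(M,\xi)$ is strongly symplectically fillable, then $\ord(M,\xi)=\infty$.
\end{theorem}

\noindent Thus the construction in \cite[Section 5]{KMVW}, which has $\hat c(\xi)\ne0$ and finite spectral order, rules out strong fillings as well as Stein fillings. In the other direction, Ghiggini's strongly fillable manifolds without Stein fillings \cite{GhStrong} have infinite spectral order.

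We turn to weak fillings, which we allow to have extra boundary components. That is, a {\em weak filling} of $(M,\xi)$ is a compact, connected symplectic $4$-manifold $(X,\omega)$ with oriented boundary $M\sqcup M'$, such that $\omega$ is positive on $\xi$ and on some positive contact structure on $M'$. The manifold $M'$ may be empty. For each class $\zeta\in H^2(M;\rr)$ we define in Section~\ref{sec:twist} a twisted spectral order $\ord(M,\xi;\zeta)$, by using Novikov coefficients.

\begin{theorem}\label{thm:weak}
If $(X,\omega)$ is a weak filling of $(M,\xi)$, then $\ord(M,\xi;[\omega|_M])=\infty$.
\end{theorem}

Novikov coefficients are needed because there can be infinitely many rigid holomorphic curves. However, the spectral order separates the curves according to their topology, and one only needs finiteness for each topological type. This makes it possible to remove the twisting in many cases where $[\omega|_M]\neq0$. Call a class $\theta\in H^2(X;\rr)$ {\em $g$-bounded} if its values on the maps to $X$ from closed, connected, oriented surfaces of genus at most $g$ form a bounded subset of $\rr$.

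\begin{theorem}\label{thm:bounded}
Let $(X,\omega)$ be a weak filling of $(M,\xi)$, and let $\theta\in H^2(X;\rr)$ satisfy $\theta|_M=[\omega|_M]$.
\begin{enumerate}[\quad(a)]
\item If $k\geq1$ and $\theta$ is $(2k-2)$-bounded, then $\ord(M,\xi)\geq k$.
\item If $\theta$ is $g$-bounded for every $g$, then $\ord(M,\xi)=\infty$, and the untwisted invariant $\hat c(\xi)\in\widehat{HF}(-M;\ff_2)$ is nonzero.
\end{enumerate}
\end{theorem}

\noindent Theorem~\ref{thm:strong} is the case $\theta=0$. Here are two other situations in which part (b) applies.

\begin{corollary}\label{cor:apps}
We have $\ord(M,\xi)=\infty$ and $\hat c(\xi)\neq0$ under either of the following hypotheses:
\begin{enumerate}[\quad(a)]
\item There is a weak filling $(X,\omega)$ such that $\pi_1(X)$ is word-hyperbolic and $\omega$ vanishes on $\pi_2(X)$.
\item There is a closed $2$-form on $M$ that is positive on $\xi$ and on some negative contact structure, and that integrates to zero on every embedded sphere and torus.
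\end{enumerate}
\end{corollary}

Hypothesis (b) holds for the contact structures that approximate a co-oriented taut foliation \cite{ET, Bowden, KR} on a manifold with no nonseparating spheres or tori, for example on a hyperbolic manifold. The condition on tori cannot be dropped. Indeed, the contact structures on $T^3$ with positive Giroux torsion approximate a foliation by tori, and they have $\hat c(\xi)=0$ \cite{GhFill}. For smooth foliations, the conclusion $\hat c(\xi)\ne0$ can often be reached in another way, by perturbing the foliation until it is dominated by an exact form; compare \cite{BF, Vogel}. No such perturbation is used here.

The proofs count curves in a $4$-manifold that consists of the filling and of a surface bundle with a strip-like end. Such a bundle, with its Lagrangian boundary condition, was introduced by Colin, Ghiggini and Honda \cite{CGH}. Colin, Honda and Tian \cite{CHT} have shown, in all dimensions, that a Liouville filling forces their contact class to be nonzero, and this is the earlier result closest to ours. We measure the complexity of a curve as in \cite{LW}, and we deform weak fillings as in \cite{Eli, NW}. Our contribution is to make the count compatible with $J_+$ for arbitrary collections of arcs and for non-exact fillings, and to use the resulting genus bounds to remove the twisting. We do not prove that $\ord$ is monotone under Liouville cobordisms.

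\medskip\noindent\textbf{Outline of the paper.} Section~\ref{sec:complex} recalls the spectral order, defines its twisted version, and reduces lower bounds to the existence of a certain functional. In Section~\ref{sec:W} we construct the $4$-manifold. In Section~\ref{sec:curves} we obtain the functional by counting curves, and prove Theorem~\ref{thm:weak}. The remaining results are proved in Section~\ref{sec:untwist}.

\section{The filtered complex of an open book}\label{sec:complex}

Throughout, $M$ is closed, connected and oriented, $\xi$ is positive and co-oriented, and curves are counted modulo two.

\subsection{The Heegaard diagram}\label{sec:diagram}

We describe the diagram of \cite{HKM, KMVW}, leaving out neighborhoods of the basepoints. Let $(S,\phi)$ be an open book supporting $\xi$. Its mapping torus is $[0,1]\times S/(1,p)\sim(0,\phi(p))$, and we call the first coordinate $\vartheta$. Let $\a=\{a_1,\dots,a_N\}$ be disjoint, properly embedded arcs in $S$, some of which form a basis. Parallel arcs are allowed.

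Let $F$ be the oriented surface obtained from $S$ by attaching a $1$-handle along each $\del a_i$, and extend $\phi$ to $F$ by the identity. Let $\alpha_i$ be the union of $a_i$ with the core of its handle. It meets the cocore $c_i$ in one point $x_i$. Push the curves $\alpha_i$ by a small isotopy that, inside the $i$th handle, turns the core clockwise about $x_i$ and keeps it transverse to $c_i$. Let $\beta_i$ be the image under $\phi$ of the resulting curve. We write $\alpha$ and $\beta$ for the two unions of curves. Every component of $F\setminus\alpha$ and of $F\setminus\beta$ meets $\del F$, and each $c_i\setminus\{x_i\}$ is disjoint from $\alpha\cup\beta$.

A {\em generator} is a tuple $\y=\{y_i\in\alpha_i\cap\beta_{\sigma(i)}\}$, where $\sigma$ is a permutation. We let $|\y|$ be the number of cycles of $\sigma$. The contact generator is $\x=\{x_1,\dots,x_N\}$. A {\em domain} $A$ from $\y$ to $\y'$ has multiplicity zero along $\del F$, and the part $\del_\alpha A$ of its boundary that lies on $\alpha$ satisfies $\del(\del_\alpha A)=\y'-\y$. The two quadrants at $x_i$ through which a domain can leave $x_i$ are those containing $c_i$, so they have multiplicity zero in every domain. As in \cite{KMVW}, we assume that the diagram is admissible: each nonzero periodic domain has multiplicities of both signs.

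The differential counts embedded holomorphic curves of index one in $\rr\times[0,1]\times F$, as in \cite{Lip}. We use coordinates $(s,t)$ on the strip. The boundary conditions are $\alpha$ at $t=1$ and $\beta$ at $t=0$, and the input $\y$ is at $s=+\infty$. The almost complex structure $J_\infty$ is generic, $\rr$-invariant, and {\em split}, meaning that it is the sum of the standard structure on the base and a family of structures on $F$. We denote the data $(S,\phi,\a,J_\infty)$ by $\HH$.

For a domain $A$ from $\y$ to $\y'$, with Maslov index $\mu(A)$ and Euler measure $e(A)$, set
$$J_+(A)=\mu(A)-2e(A)+|\y|-|\y'|.$$
If $A$ is the domain of an embedded holomorphic curve $v$, then $\ind(v)=\mu(A)$, and
\begin{equation}\label{eq:Jplus}
J_+(A)=N-\chi(v)+|\y|-|\y'|
\end{equation}
is a nonnegative even integer \cite[Section 2.2]{KMVW}. Here $\chi(v)$ is the Euler characteristic of the source.

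\subsection{The spectral order and its twisted version}\label{sec:twist}

Let $\Lambda$ be the Novikov field of series $\sum_i T^{r_i}$ over $\ff_2$, with real exponents of which only finitely many lie below any given bound. Let $\eta$ be a closed $1$-form with compact support in the interior of $S$. It determines a class $[d\vartheta\wedge\eta]\in H^2(M;\rr)$, represented by $dh(\vartheta)\wedge\eta$ for any function $h$ equal to $0$ near $\vartheta=0$ and to $1$ near $\vartheta=1$. All classes arise this way, since $H_1(S)\to H_1(M)$ is onto. The {\em weight} of a domain is
$$w(A)=\int_{\del_\alpha A}\eta.$$
Let $C(\HH)$ be the free $\Lambda[[\hbar]]$-module on the generators, and define
$$D_\eta\,\y=\sum_{\y'}\ \sum_{\mu(A)=1} n(A)\,\hbar^{J_+(A)/2}\,T^{w(A)}\,\y'.$$
The inner sum is over domains from $\y$ to $\y'$, and $n(A)$ is the count of curves modulo translation.

\begin{definition}
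We let $o(\HH,\eta)$ be the smallest $m\geq 0$ such that
\begin{equation}\label{eq:order}
\hbar^m\x\equiv D_\eta b \pmod{\hbar^{m+1}}
\end{equation}
for some $b\in C(\HH)$, or $\infty$ if there is none. The {\em spectral order} $\ord(M,\xi)$ is the minimum of $o(\HH,0)$ over all $\HH$. The {\em twisted spectral order} $\ord(M,\xi;\zeta)$ is the minimum of $o(\HH,\eta)$ over all $\HH$ and all $\eta$ with $[d\vartheta\wedge\eta]=\zeta$.
\end{definition}

To compare this with \cite{KMVW}, write $D_0=\sum\hbar^l\del_l$ and $b=\sum_{i=0}^m\hbar^{m-i}b_i$. Then \eqref{eq:order} says that $\sum_l\del_lb_l=\x$, and that $\sum_l\del_lb_{l+j}=0$ for $0<j\leq m$. This is the condition for $\x$ to vanish on the page $E^{m+1}$ of their spectral sequence. It is a linear system over $\ff_2$, so its solvability is unaffected by passing to $\Lambda$.

\begin{lemma}\label{lem:criterion}
Suppose there is a $\Lambda[[\hbar]]$-linear map $\eps:C(\HH)\to\Lambda[[\hbar]]/(\hbar^k)$ such that $\eps\circ D_\eta=0$ and $\eps(\x)$ is a unit. Then $o(\HH,\eta)\geq k$.
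\end{lemma}

\begin{proof}
If \eqref{eq:order} held with $m<k$, applying $\eps$ would give $\hbar^m\equiv0$ modulo $\hbar^{m+1}$.
\end{proof}

The next fact is noted in \cite{KMVW2}. We include the short argument.

\begin{lemma}\label{lem:finite}
If $\hat c(\xi)=0$, then $\ord(M,\xi)<\infty$.
\end{lemma}

\begin{proof}
Take $\a$ to be a basis, so that $\x$ represents $\hat c(\xi)$ \cite{HKM}. A periodic domain $P$ has multiplicity zero in two opposite quadrants at each $x_i$, so its other two multiplicities there add up to zero. Viewing $P$ as a domain from $\x$ to $\x$, Lipshitz's index formula gives $\mu(P)=e(P)$, that is, $J_+(P)+\mu(P)=0$. Hence there is an integer-valued function $f$, on the generators joined to $\x$ by domains, such that $J_+(A)+\mu(A)=f(\y)-f(\y')$. In the basis $\hbar^{-f(\y)/2}\y$, the map $D_0$ is $\hbar^{-1/2}$ times the Heegaard Floer differential. So $\x$ is in the image of $D_0$ over $\ff_2[\hbar^{\pm1/2}]$. Keeping the integer powers of $\hbar$ and clearing denominators, we get $\hbar^m\x=D_0b$ for some $m$.
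\end{proof}

\section{A four-manifold with a strip-like end}\label{sec:W}

From now on we fix a weak filling $(X,\omega)$, arbitrary data $\HH$, and a form $\eta$ with $[d\vartheta\wedge\eta]=[\omega|_M]$.

\subsection{The surface bundle}

Let $B=\{z\in\cc\mid |z|\leq3\}\setminus\{-3\}$, and write $z=\rho e^{2\pi i\vartheta}$ with $\vartheta\in[0,1]$. Identify a small neighborhood of the puncture holomorphically with $[0,\infty)\times[0,1]$. We call it the {\em end}. The side $t=0$ lies on the upper half of $\del B$, and the side $t=1$ on the lower half.

Choose a collar $[-1,0]\times\del S$ in $S$, with coordinates $(r,\tau)$, on which $\phi$ is the identity and $\eta=0$. Let $Z\subset F$ be the union of $(-1,0]\times\del S$ with the handles. Over $B\setminus\{0\}$, form the bundle with fiber $F$ that is a product away from the positive real axis, and is glued there by $(\rho,1,p)\sim(\rho,0,\phi(p))$. It contains $(B\setminus\{0\})\times Z$. Adding $\{0\}\times Z$, we obtain a $4$-manifold $E$ with a projection $\pi:E\to B$.

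Define disjoint cylinders $L_1,\dots,L_N\subset\pi^{-1}(\del B)$ as follows. Over the lower half of $\del B$, the fiber of $L_i$ is $\alpha_i$. After we pass through $z=3$, this curve becomes $\phi(\alpha_i)$. Along the upper half of $\del B$ we move it to $\beta_i$, using the image under $\phi$ of the isotopy from Section~\ref{sec:diagram}. Thus, on the end, $L=\bigcup L_i$ is the boundary condition of the Heegaard Floer complex.

Next, choose a smooth arc in the $(r,\rho)$-plane from $(-1,1)$ to $(-1/2,0)$, along which $r$ increases strictly and $\rho$ does not increase. We ask that it begin along $\rho=1$ and finish along $r=-1/2-\rho^2$. Let $Y\subset E$ be the hypersurface given by this arc over the collar, and by $\rho=1$ over the rest of $S$. It is the closed $3$-manifold of the open book $(S,\phi)$. Let $E_+$ be the closed region on the side of $Y$ that contains $L$. Apart from its end, $E_+$ is compact.

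Finally, fix an almost complex structure $J_0$ on $E$ that makes $\pi$ holomorphic, induces the given orientation on the fibers, is split on $B\times Z$, and equals $J_\infty$ on the end.

\subsection{The symplectic form}

\begin{lemma}\label{lem:lambda}
There is a $1$-form $\lambda$ on $E_+$ with the following properties:
\begin{enumerate}[\quad(a)]
\item $d\lambda$ tames $J_0$, and $\lambda|_L$ is exact;
\item $\lambda_Y=\lambda|_Y$ is a contact form supported by the open book;
\item on the end, $\lambda=K\rho^2d\vartheta+\lambda_F$, where $K>0$ and $\lambda_F$ is a $1$-form on $F$, with $d\lambda_F>0$, that is exact on $\alpha$ and on $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By admissibility, $F$ has an area form for which all periodic domains have signed area zero; see \cite[Lemma 4.12]{OSdisks}. The periods of a primitive on the curves $\alpha_i$ and $\beta_i$ then satisfy every linear relation that these curves satisfy in $H_1(F;\rr)$. After subtracting a closed form, we obtain a primitive $\lambda_F$ for which all these periods vanish.

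We construct a $1$-form $\tilde\lambda$ on $E$ whose differential is positive on the fibers. Choose $\lambda_0$ on $F$ with $d\lambda_0>0$, equal to $e^rd\tau$ on the collar. Over $\rho\leq3/2$, let $\tilde\lambda$ interpolate convexly, as a function of $\vartheta$, from $\lambda_0$ to $\phi^*\lambda_0$. It equals $\lambda_0$ on $Z$, so it extends over $\{0\}\times Z$. On the end, let $\tilde\lambda=\lambda_F$.

Near $\del B\cong\rr$, trivialize the bundle so that $L=\rr\times\alpha$. The forms already chosen at the two ends of $\rr$ have zero periods on $\alpha$. A convex interpolation $\lambda_q$, $q\in\rr$, between them therefore satisfies $\lambda_q|_\alpha=df_q$, where the functions $f_q$ are locally independent of $q$ for large $|q|$. Add to $\lambda_q$ a compactly supported multiple of $dq$ whose coefficient on $L$ is $\del f_q/\del q$. The result is exact on $L$. Patching these definitions with a partition of unity on $B$ preserves positivity on the fibers, and gives $\tilde\lambda$.

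Set $\lambda=\tilde\lambda+K\rho^2d\vartheta$. For large $K$, Thurston's argument shows that $d\lambda$ tames $J_0$ on the compact part of $E_+$. It does so on the end because both are split there. Also, for large $K$, the form $\lambda_Y$ is the Thurston--Winkelnkemper contact form \cite{TW}.
\end{proof}

By Giroux's uniqueness theorem for supported contact structures \cite{Giroux}, after an isotopy we can identify $(Y,\ker\lambda_Y)$ with $(M,\xi)$. By (c) and Stokes' theorem, there is a function $\A$ on generators such that
\begin{equation}\label{eq:action}
\int_A d\lambda_F=\A(\y)-\A(\y')
\end{equation}
for every domain $A$ from $\y$ to $\y'$.

\begin{lemma}\label{lem:Omega}
There is a closed $2$-form $\Omega$ on $E_+$ with $\Omega|_L=0$ and $[\Omega|_Y]=[\omega|_M]$. For $s\geq1$ on the end, it is the pullback of a $2$-form $\Omega_F$ on $F$ such that $\int_A\Omega_F=w(A)$ for every domain $A$.
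\end{lemma}

\begin{proof}
Cut $B\setminus\{0\}$ along the positive real axis. Choose a function $h$ on the result that is $0$ near the upper side of the cut and the upper half of $\del B$, is $1$ near the lower side of the cut and the lower half of $\del B$, and depends only on $\vartheta$ for $\rho\leq3/2$. The form $d(h\eta)=dh\wedge\eta$ vanishes near the cut, near $L$, and on $B\times Z$. So it is defined on $E$, and it has the required class on $Y$.

Since $\alpha$ and $\beta$ are transverse, there is a $1$-form $\eta_F$ on $F$ with $\eta_F|_\alpha=\eta|_\alpha$ and $\eta_F|_\beta=0$. On the end, replace $d(h\eta)$ by
$$d\bigl(h\eta+\kappa(s)(\eta_F-h\eta)\bigr),$$
where $\kappa=0$ near $s=0$ and $\kappa=1$ for $s\geq1$. This still vanishes on $L$, because $\eta_F-h\eta$ does. The form $\Omega_F=d\eta_F$ has the stated integrals by Stokes' theorem.
\end{proof}

\subsection{Attaching the filling}

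The following deformation is due to Eliashberg \cite{Eli}; see also \cite{NW}.

\begin{lemma}\label{lem:collar}
For all large $R$, the form $\omega$ extends symplectically to $X_R=X\cup([0,R]\times M)$ in such a way that its restriction to $\{R\}\times M$ is $\Omega|_Y+R\,d\lambda_Y$.
\end{lemma}

\begin{proof}
Write $\omega_M=\omega|_M$ and $\Omega|_Y-\omega_M=d\gamma$. Since $\lambda_Y\wedge\omega_M>0$, there is a collar of $M$ in $X$, with coordinate $q\leq0$, on which $\omega=\omega_M+d(q\lambda_Y)$. For $q\geq0$, consider $\omega_M+d(q\lambda_Y+g(q)\gamma)$, where $g$ goes from $0$ to $1$. Its square is
$$2\,dq\wedge(\lambda_Y+g'\gamma)\wedge(\omega_M+g\,d\gamma+q\,d\lambda_Y).$$
This is positive provided that $g$ vanishes until $q$ is large, and that $g'$ is small.
\end{proof}

Take $R$ so large that Lemma~\ref{lem:collar} applies and that $\Omega+R\,d\lambda$ tames $J_0$ on $E_+$. The symplectic forms on $X_R$ and $E_+$ have the same restriction to $Y$, and induce opposite boundary orientations on it. By the neighborhood theorem for hypersurfaces, they glue to a symplectic form $\omega_W$ on
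$$W=X_R\cup_Y E_+.$$
The cylinders $L_i$ are Lagrangian. Up to homotopy, $W$ is obtained from $X$ by attaching $N$ arcs, one for each handle of $F$. In particular, there is a retraction $W\to X$ inducing an isomorphism on $H^2$, and the classes of the $\alpha_i$ are linearly independent in $H_1(W;\rr)$.

\section{Counting curves in the filling}\label{sec:curves}

\subsection{The moduli spaces}

Choose an almost complex structure $J$ on $W$, tamed by $\omega_W$, that equals $J_0$ over $\rho\geq2$, on a fixed neighborhood of $B\times\del F$, and at the points of each $B\times c_i$. Near $M'$, fix $J$ so that it preserves the contact planes of $M'$. This makes $M'$ strictly pseudoconvex. Let $U\subset W$ be the open set on which $J$ has not been prescribed. We take $J$ to be generic on $U$.

\begin{definition}
A {\em curve with input $\y$} is a $J$-holomorphic map $u:G\to W$ of finite area, disjoint from $M'$ and $B\times\del F$. Here $G$ is a compact Riemann surface without closed components, with $N$ boundary punctures removed. We require that $\del G$ consist of $N$ arcs, one mapped to each $L_i$. At the punctures, $u$ is asymptotic in the end of $W$ to the $N$ strips $[0,\infty)\times[0,1]\times\{y_i\}$.
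\end{definition}

Over $\rho>2$, the map $\pi\circ u$ is a holomorphic branched cover of degree $N$. Each boundary arc is mapped diffeomorphically to $\del B$. In particular, $u$ is an embedding near its boundary and its punctures, so every component is somewhere injective.

\begin{lemma}\label{lem:confine}
A curve with input $\y$ avoids fixed neighborhoods of $M'$ and of $B\times\del F$. It also avoids $B\times(c_i\setminus\{x_i\})$ for each $i$.
\end{lemma}

\begin{proof}
Near $M'$ this is the maximum principle. If $p$ lies in a thin collar of $\del F$ or in $c_i\setminus\{x_i\}$, then $B\times\{p\}$ is holomorphic, and is disjoint from $L$ and from the asymptotic strips. We can move $p$ to $\del F$ through such points, so the intersection number of $u$ with $B\times\{p\}$ is zero. Positivity of intersections shows that they are disjoint.
\end{proof}

The boundary arc on $L_i$ runs from the puncture on $\alpha_i$ to the puncture on $\beta_i$. So, with its punctures filled in, $G$ has exactly $|\y|$ boundary circles. We define the {\em complexity} of $u$ to be
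\begin{equation}\label{eq:j}
j(u)=\tfrac12\bigl(|\y|-\chi(G)\bigr)=\sum_{G'}\bigl(g(G')+b(G')-1\bigr),
\end{equation}
where $G'$ runs over the components, and $g$ and $b$ denote the genus and the number of boundary circles. This is a nonnegative integer. We also set
$$a(u)=\int_G u^*\omega_W-R\,\A(\y).$$
Both quantities are locally constant in families. Suppose $v$ is an embedded curve in $\rr\times[0,1]\times F$ with domain $A$ from $\y$ to $\y'$, and $u$ has input $\y'$. The surface $v\#u$ obtained by gluing them has Euler characteristic $\chi(v)+\chi(u)-N$. From \eqref{eq:Jplus}, \eqref{eq:action} and Lemma~\ref{lem:Omega} we get
\begin{equation}\label{eq:add}
j(v\#u)=\tfrac12J_+(A)+j(u),\qquad a(v\#u)=w(A)+a(u).
\end{equation}

Let $\M^d_j(\y)$ be the space of {\em embedded} curves with input $\y$, complexity $j$ and Fredholm index $d$, up to reparametrization. The complex structure on $G$ is allowed to vary.

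\begin{lemma}\label{lem:x}
The only curve with input $\x$ is the union $u_0$ of the sections $B\times\{x_i\}$. Each of these sections is regular and has index zero, and $j(u_0)=0$.
\end{lemma}

\begin{proof}
Consider the projection to $F$ of a curve near its puncture at $x_i$. If it is not constant, then by the asymptotic formula for holomorphic strips \cite{RS} its leading term is $e^{-\nu s}f(t)$, where $\nu>0$ and $f$ is a nowhere vanishing eigenfunction of the asymptotic operator. As $t$ goes from $0$ to $1$, the vector $f(t)$ turns clockwise from the line $T\beta_i$ to the line $T\alpha_i$. Since $T\beta_i$ is a small clockwise rotation of $T\alpha_i$, it must cross $Tc_i$. The curve then meets $B\times(c_i\setminus\{x_i\})$, contradicting Lemma~\ref{lem:confine}. So the projection is constant, and by unique continuation the component is $B\times\{x_i\}$.

The normal operator of this section is a Cauchy--Riemann operator on a line bundle over the once-punctured disk. Its boundary lines are never tangent to $c_i$, and they turn through a small angle. When closed up at the puncture according to the decay condition above, they have Maslov index $-1$. Such an operator has index zero and is injective, so it is invertible. The value of $j$ is read from \eqref{eq:j}.
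\end{proof}

\begin{lemma}\label{lem:regular}
Every component of a curve with input $\y$ is regular, and hence has nonnegative index. Every nonconstant closed $J$-holomorphic curve in $W$, multiply covered or not, has nonnegative index.
\end{lemma}

\begin{proof}
By the open mapping theorem, a component of a curve with input $\y$ cannot stay over $\rho\geq2$. By Lemma~\ref{lem:confine}, it either meets $U$ or has an open subset in some $B\times c_i$. In the first case it is regular for generic $J$, because it is somewhere injective. In the second case it is tangent there to the complex lines of $B\times c_i$, so it is $B\times\{x_i\}$, and Lemma~\ref{lem:x} applies.

A nonconstant closed curve cannot lie in a fiber of $\pi$ or in a surface $B\times\{p\}$. By the maximum principle it does not reach $\rho>2$, and it avoids the neighborhoods in Lemma~\ref{lem:confine}. So it meets $U$. If it is somewhere injective, its index $-\chi+2c_1$ is therefore nonnegative. By the Riemann--Hurwitz formula, the index of a $d$-fold cover is $d$ times that of the underlying curve, plus the total ramification.
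\end{proof}

\subsection{Compactness}

\begin{proposition}\label{prop:compact}
Fix $\y$, $j$, and a real number $a_0$.
\begin{enumerate}[\quad(a)]
\item There are finitely many $u\in\M^0_j(\y)$ with $a(u)\leq a_0$.
\item The part of $\M^1_j(\y)$ with $a\leq a_0$ is the interior of a compact $1$-manifold. Its boundary consists of the pairs $(v,u)$, where $v$ is a curve from $\y$ to some $\y'$ counted by the Heegaard Floer differential, $u\in\M^0_{j'}(\y')$ for some $j'$, and the glued surface satisfies $j(v\#u)=j$ and $a(v\#u)\leq a_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u_n\in\M^d_j(\y)$ be a sequence with $d\leq1$ and $a(u_n)\leq a_0$. The areas are bounded, the sources have finitely many topological types, and the curves are confined by Lemma~\ref{lem:confine}. By compactness for curves with Lagrangian boundary and strip-like ends \cite{BEHWZ}, \cite[Section 7]{Lip}, a subsequence converges to a stable nodal building. It has a main level in $W$, and possibly some levels in $\rr\times[0,1]\times F$. We first show that it has no nodes.

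A component mapped into a single fiber is constant, since every component of the complement of the boundary curves in that fiber meets $\del F$. Each level has degree $N$ near the boundary of its base, and covers that boundary once on each Lagrangian cylinder. Hence, after we separate the nodes and discard the constant components, the main level consists of a curve with some input $\y'$, together with closed curves. Each of the other levels is a curve between two generators, with somewhere injective components. All these components have nonnegative index. This is Lemma~\ref{lem:regular} for the main level, and \cite[Section 3]{Lip} for the others. A level in $\rr\times[0,1]\times F$ has index at least one unless it consists of trivial strips.

In dimension four, the index of a curve is minus its Euler characteristic plus a Maslov term. The Maslov term is preserved in the limit, and vanishes on constant components. Thus
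$$d=\sum\ind(\text{nonconstant components})+\delta,$$
where $\delta$ is the increase in Euler characteristic caused by separating the nodes and discarding the constant components, the levels being glued along their punctures. If a component $Q$ carries $i_Q$ interior and $b_Q$ boundary nodal points, then
$$\delta=\sum_{Q\text{ nonconstant}}\bigl(i_Q+\tfrac12b_Q\bigr)+\sum_{Q\text{ constant}}\bigl(i_Q+\tfrac12b_Q-\chi(Q)\bigr).$$
By stability, each term of the second sum is positive. So $\delta>0$ if there is a node. Moreover, $\delta$ is even, because the two surfaces being compared are oriented and both have $|\y|$ boundary circles. Since $d\leq1$, there are no nodes. The sources of the $u_n$ have no closed components, so there are no closed or constant components in the limit either.

Each level is embedded. This is clear near the boundary and the punctures. An interior double point or critical point would force $u_n$ to have a double point or a critical point for large $n$, by positivity of local self-intersections \cite{McDuff, MW}.

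If $d=0$, there is only the main level, so the sequence converges in $\M^0_j(\y)$. Together with regularity this proves (a). If $d=1$, either the sequence converges in $\M^1_j(\y)$, or the limit is a pair $(v,u)$ as in (b). Conversely, both curves in such a pair are regular, and they meet along $N$ distinct transverse chords. By the gluing theorem \cite[Appendix A]{Lip}, the pair is the limit of exactly one end of the space of index one curves. The curves near this end are embedded, because $v$ and $u$ are embedded and the necks are disjoint graphs over the strip.
\end{proof}

\subsection{The functional}

We can now prove a more precise form of Theorem~\ref{thm:weak}. Define a $\Lambda[[\hbar]]$-linear map $\eps:C(\HH)\to\Lambda[[\hbar]]$ by
\begin{equation}\label{eq:eps}
\eps(\y)=\sum_{j\geq0}\hbar^j\sum_{u\in\M^0_j(\y)}T^{a(u)}.
\end{equation}
The inner sums lie in $\Lambda$ by Proposition~\ref{prop:compact}(a).

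\begin{theorem}\label{thm:functional}
We have $\eps\circ D_\eta=0$ and $\eps(\x)=T^{a(u_0)}$. Consequently, $o(\HH,\eta)=\infty$.
\end{theorem}

\begin{proof}
By \eqref{eq:add} and Proposition~\ref{prop:compact}(b), the coefficient of $\hbar^jT^{a_0}$ in $\eps(D_\eta\y)$ is the number of boundary points of the part of $\M^1_j(\y)$ on which $a=a_0$. This number is even. The value of $\eps(\x)$ is given by Lemma~\ref{lem:x}, and it is a unit. Now apply Lemma~\ref{lem:criterion} for each $k$.
\end{proof}

\noindent Since $\HH$ and $\eta$ were arbitrary, Theorem~\ref{thm:weak} follows.

\section{Removing the twisting}\label{sec:untwist}

\subsection{Curves of bounded complexity}

Let $\theta\in H^2(X;\rr)$ satisfy $\theta|_M=[\omega|_M]=[\Omega|_Y]$. Then $\Omega$ extends from $E_+$ to a closed $2$-form $\Theta$ on $W$ that represents $\theta$ on $X$. Since $\Theta$ vanishes on $L$, the integral $\Theta(u)=\int u^*\Theta$ is locally constant in families. By Lemma~\ref{lem:Omega},
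\begin{equation}\label{eq:Theta}
\Theta(v\#u)=w(A)+\Theta(u).
\end{equation}

\begin{lemma}\label{lem:bound}
If $\theta$ is $2j$-bounded, then $\Theta(u)$ is bounded as $u$ ranges over the curves with input $\y$ and complexity $j$.
\end{lemma}

\begin{proof}
Let $u$ and $u'$ be two such curves, compactified by adding the chords of $\y$ at infinity. Their boundary arcs in the cylinder $L_i$ have the same endpoints, so they differ by some multiple $m_i$ of the class of $\alpha_i$. The cycle $\sum m_i\alpha_i$ bounds in $W$, and therefore all the $m_i$ are zero. So the boundary arcs are homotopic in $L$ relative to their endpoints. Gluing $u$ to $-u'$ along these homotopies, we get a map to $W$ from a closed oriented surface $\Sigma$, with
$$\int_\Sigma\Theta=\Theta(u)-\Theta(u').$$
By \eqref{eq:j}, we have $\chi(\Sigma)=2|\y|-4j$. The number $m$ of components of $\Sigma$ is at most $|\y|\leq N$. Hence the sum of their genera is
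$$m-\tfrac12\chi(\Sigma)=m-|\y|+2j\leq2j.$$
Compose with the retraction $W\to X$. We find that $|\Theta(u)-\Theta(u')|$ is at most $N$ times the bound for $\theta$ on connected surfaces of genus at most $2j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Suppose that $\theta$ is $(2k-2)$-bounded. Given $\HH$, choose any $\eta$ with $[d\vartheta\wedge\eta]=[\omega|_M]$, and construct $W$ as above. Set $a'(u)=a(u)-\Theta(u)$, and define
$$\eps'(\y)=\sum_{j=0}^{k-1}\hbar^j\sum_{u\in\M^0_j(\y)}T^{a'(u)}\ \in\ \Lambda[[\hbar]]/(\hbar^k).$$
For $j\leq k-1$, Lemma~\ref{lem:bound} shows that an upper bound on $a'$ gives an upper bound on $a$. So Proposition~\ref{prop:compact} holds in this range with $a'$ in place of $a$. In particular, $\eps'$ is well defined.

By \eqref{eq:add} and \eqref{eq:Theta}, we have $a'(v\#u)=a'(u)$, so the weight of $v$ no longer appears. Counting boundary points as in Theorem~\ref{thm:functional} now gives $\eps'\circ D_0=0$, where $D_0$ is the untwisted differential. Also, $\eps'(\x)=T^{a'(u_0)}$ is a unit. By Lemma~\ref{lem:criterion}, we get $o(\HH,0)\geq k$ for every $\HH$. This proves (a). Part (b) follows from (a) and Lemma~\ref{lem:finite}.
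\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
A strong filling is a weak filling on whose boundary $\omega$ is exact. Apply Theorem~\ref{thm:bounded}(b) with $\theta=0$.
\end{proof}

\begin{remark}
The filtration is needed here even for the conclusion $\hat c(\xi)\neq0$. The bound in Lemma~\ref{lem:bound} grows with $j$, so we cannot set $\hbar=1$ in the series for $\eps'$. It is Lemma~\ref{lem:finite} that lets us return to the ordinary Heegaard Floer complex.
\end{remark}

\subsection{Hyperbolic groups and taut foliations}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
In both cases we verify the hypothesis of Theorem~\ref{thm:bounded}(b) for $\theta=[\omega]$.

In case (a), the class $[\omega]$ vanishes on $\pi_2(X)$, so it is pulled back from $H^2(\pi_1(X);\rr)$. Every real class of degree two of a word-hyperbolic group is represented by a bounded cocycle \cite{Mineyev}. The fundamental class of a closed surface is represented by a cycle whose number of simplices depends only on the genus. Hence $[\omega]$ is $g$-bounded for all $g$.

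In case (b), let $\sigma$ be the given closed $2$-form, and let $\nu$ be a contact form for $\xi$. We use the filling of Eliashberg and Thurston \cite{ET}. For small $\epsilon>0$, the form $\omega=\sigma+\epsilon\,d(q\nu)$ on $X=[-1,1]\times M$ is symplectic, where $q$ is the first coordinate. It is positive on $\xi$ along $\{1\}\times M$, and on the negative contact structure along $\{-1\}\times M$. The latter is positive for the boundary orientation, so $X$ is a weak filling.

The null space of the Thurston seminorm $\|\cdot\|$ on $H_2(M;\rr)$ is spanned by embedded spheres and tori \cite{Thurston}. Since $[\sigma]$ vanishes on it, there is a constant $c$ with $|\langle[\sigma],H\rangle|\leq c\|H\|$ for all $H\in H_2(M;\rr)$. By Gabai's theorem that the singular and embedded norms agree \cite[Corollary 6.18]{Gabai}, a class represented by a map of a connected surface of genus at most $g$ has $\|H\|\leq\max(0,2g-2)$. As $X$ retracts to $M$, the class $[\omega]$ is $g$-bounded for all $g$.
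\end{proof}

\end{document}
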